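\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\HT}{\mathsf H_T}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the sup-norm rates for adaptive drift estimation
in multivariate jump diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

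\begin{abstract}
Dexheimer proved that two Nadaraya--Watson type estimators of the drift of a
continuously observed jump diffusion, and their adaptive versions, attain the
classical sup-norm rate over anisotropic H\"older classes. We give a short proof of
these results. It uses two martingale decompositions of an occupation time, one
exponential supermartingale and Kolmogorov's continuity lemma, and it needs no
coupling, generic chaining or entropy integrals. One argument covers both estimators
and the estimator of the invariant density. It also removes the non-degeneracy
condition on the jump coefficient and gives explicit thresholds for the bandwidth
selection.
\end{abstract}

\section{Introduction}

Jump diffusions describe systems that are subject both to continuous noise and to
sudden shocks. They are usually not reversible, so the spectral methods that work well
for gradient diffusions \cite{DR,Str} are not directly available. We consider the
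$d$-dimensional model
\begin{equation}\label{sde}
X_t=X_0+\int_0^t b(X_s)\dd s+\int_0^t\sigma(X_s)\dd W_s
+\int_0^t\!\!\int_{\R^d}\gamma(X_{s-})z\,\widetilde N(\mathrm ds,\mathrm dz),
\end{equation}
where $W$ is a Brownian motion and $\widetilde N$ is a compensated Poisson random
measure with L\'evy measure $\nu$. The task is to recover $b$, uniformly on a bounded
set, from the path $(X_t)_{t\le T}$.

This problem was solved by Dexheimer \cite{Dex}. If $\nu$ has an exponential moment,
the usual kernel estimator converges at the rate
$(\log T/T)^{\bar\beta/(2\bar\beta+d)}$, where $\bar\beta$ is the harmonic mean of the
smoothness indices. If $\nu$ has only a third moment, the same holds once the jumps
exceeding $\alpha T^{1/4}$ are deleted. Both estimators can be made adaptive. The main
statements are Theorems 4.2 and 5.2 of \cite{Dex}, and we reprove them under the same
numbers. The adaptive result needs a correction to the threshold constant printed in
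\cite{Dex} when the invariant density is large; Remark \ref{rem:thr} gives the details.

The only earlier proof known to us is that of \cite{Dex}, which extends work on
continuous diffusions \cite{AS,DS}. It treats the drift, the Brownian part and three
jump functionals separately. Each is given a Bernstein inequality, based on Berbee's
coupling as in \cite{DST}, and is then passed through the generic chaining theorem of
\cite{Dir}. Other work on the drift of jump diffusions concerns quadratic loss and
discrete data, in dimension one \cite{Sch} and recently in higher dimension \cite{NO}.

Our proof rests on three observations. Write $V$ for the volume of the kernel's
support.
\begin{enumerate}
\item One unit of time ahead, the process visits this support with conditional
probability $O(V)$, whatever its present position. An occupation time therefore splits
into martingales with a \emph{deterministic} variance bound and a sum whose terms are
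$O(V)$. For this sum a crude use of mixing is enough.
\item The deleted jumps have an explicit compensator. If it is moved into the drift,
what remains is a single martingale, Brownian part included. Its variance is controlled
by another occupation time.
\item In $L^p$ with $p\ge\log(1/V)$, a maximum over $1/V$ cells costs only a factor
$\e$. Within a cell, Kolmogorov's lemma suffices.
\end{enumerate}
The tools are classical. Lemma \ref{lem:exp} is a moment form of Freedman's
supermartingale argument \cite{Fre}, and exponential supermartingales are also used for
the jumps in \cite{Dex,NO}. The decomposition through the Poisson equation goes back to
Gordin \cite{Gor}; see \cite{DMNSS} for its use in moment inequalities. The short-time
splitting of the heat kernel bound comes from variance estimates such as those in
\cite{DR,DST}. The bandwidth selection and the deterministic comparison in its analysis
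are due to Goldenshluger and Lepski \cite{GL,Lep}. They are also used, together with
moments of logarithmic order, in \cite{AS,Dex}. Our contribution is the short route to
the uniform bound \eqref{unif}. No result of \cite{Dex} or \cite{DST} is used.

Section \ref{s2} fixes the setting and Section \ref{s3} states the moment bounds.
Sections \ref{s4} and \ref{s5} treat fixed and data-driven bandwidths, and Section
\ref{s6} concludes. The proofs are in the appendix.

\section{Preliminaries}\label{s2}

\subsection{Assumptions}

As in \cite{Dex}, $X$ is a non-explosive weak solution of \eqref{sde} and a Borel right
Markov process with semigroup $(P_t)$. The drift $b$ is locally bounded, and
$a=\sigma\sigma^\top$ and $\gamma$ are bounded. The following conditions are in force
throughout.
\begin{itemize}
\item[$(\mathscr A1)$] $X$ has transition densities $p_t$ and an invariant law $\mu$
with density $\rho$, and $X_0\sim\mu$.
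\item[$(\mathscr A2)$] $p_t(x,y)\le c_0t^{-d/2}$ for all $x,y\in\R^d$ and $t\in(0,1]$.
\item[$(\mathscr A3)$]
$\int\|P_t(x,\cdot)-\mu\|_{\mathrm{TV}}\,\mu(\mathrm dx)\le c_\kappa\e^{-\kappa t}$ for
all $t\ge0$, with $\kappa>0$.
\end{itemize}
Put $\bar d=d\vee2$. By $(\mathscr A2)$, the semigroup property and invariance,
\begin{equation}\label{heat}
\sup_xP_t(x,B)\le c_0(t\wedge1)^{-\bar d/2}\operatorname{Leb}(B)\quad(t>0),
\qquad\|\rho\|_\infty\le c_0 .
\end{equation}

\subsection{Additional assumptions and notation}

Fix a coordinate $j$ and a number $\alpha>0$. We treat three cases at once. Each
consists of an observable process $Y$ and a function $f$.
\begin{itemize}
\item[(a)] $\int_{|z|\ge1}\e^{c_\nu|z|}\nu(\mathrm dz)<\infty$ for some $c_\nu>0$. Here
$Y=X^j$ and $f=b^j$.
\item[(b)] $\int|z|^3\nu(\mathrm dz)<\infty$. Here $\delta=\alpha T^{1/4}$,
$Y_t=X^j_t-\sum_{s\le t}\Delta X^j_s\one\{|\Delta X_s|>\delta\}$ and $f=b^j$.
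\item[(c)] $Y_t=t$ and $f=1$.
\end{itemize}
In cases (a) and (b), $\nu_2=\int|z|^2\nu(\mathrm dz)$ is finite, and we set
\[
v=\tfrac12\|a_{jj}\|_\infty+\|\gamma\|_\infty^2\nu_2 ,
\]
where $\|\gamma\|_\infty$ is the supremum of the operator norm. In case (c) we set $v=0$.

For a bandwidth $h\in(0,1)^d$ let
\[
V=V(h)=\prod_ih_i,\qquad L=L(h)=\log\sum_ih_i^{-1},\qquad w_T(h)=\sqrt{L/(TV)},
\]
and define
\[
\HT=\bigl\{h\in(0,1)^d:\ \max_ih_i\le1/\log(1+T),\ V\ge T^{-1/2}L^4\bigr\}.
\]
On $\HT$ we have
\begin{equation}\label{band}
L\ge\log\log(1+T),\qquad \e^{-dL}\le V\le d\,\e^{-L},\qquad TV\ge\sqrt T\,L^4 .
\end{equation}

The set $D\subset\R^d$ is bounded and open, and $\|u\|_D=\sup_D|u|$. We write
$\|\cdot\|_p$ for the norm of $L^p(\P)$. Constants $c$ may depend on the model and on
other fixed data, such as $D$ and the kernel, but never on $T,h,V,p$ or the test
function $g$. Terms $o(1)$ tend to zero as $T\to\infty$, uniformly in $h\in\HT$ and in
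$g$.

\section{Uniform moment bounds}\label{s3}

For bounded Borel $g$ with bounded support put
\[
H_T(g)=\int_0^T\bigl(g(X_s)-\mu(g)\bigr)\dd s,\qquad
Z_T(g)=\int_0^Tg(X_{s-})\dd Y_s-T\mu(gf).
\]
In case (c) the two coincide. Let $\widetilde D$ be the set of points within
$\ell^\infty$-distance $2$ of $D$. Let $\cG_V$ be the class of Borel functions $g$ with
$|g|\le1$ that vanish outside some subset of $\widetilde D$ of Lebesgue measure at most
$2V$. The first two bounds concern a single function. Mixing enters only in the first.

\begin{proposition}\label{prop:occ}
Let $T\ge2$, $0<V<1$, $p\ge2\vee\log(1/V)$ and $g\in\cG_V$. Then
\[
\|H_T(g)\|_p\le c\,\Theta,\qquad\text{where }\Theta=p^2\sqrt T\,V^{1/2+1/\bar d}+p .
\]
\end{proposition}

\begin{proposition}\label{prop:int}
Fix $\theta\ge d$. In each of the cases {\rm(a)--(c)}, for $h\in\HT$, $p=\theta L$ and
$g\in\cG_V$,
\[
\|Z_T(g)\|_p\le\Bigl(2\sqrt{v\mu(g^2)/V}+o(1)\Bigr)\sqrt{pTV}.
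\]
\end{proposition}

Now fix a Lipschitz function $G$ that vanishes outside $[-\frac12,\frac12]^d$. For
$h\in(0,1)^d$ set
\[
G_{x,h}(y)=G\Bigl(\frac{x_1-y_1}{h_1},\dots,\frac{x_d-y_d}{h_d}\Bigr).
\]

\begin{lemma}\label{lem:max}
Let $p\ge2d\vee\log(1/V)$, and suppose that $\|Z_T(g)\|_p\le R$ for all $g\in\cG_V$.
Then $x\mapsto Z_T(G_{x,h})$ has a continuous version, which satisfies
\[
\Bigl\|\sup_{x\in D}|Z_T(G_{x,h})|\Bigr\|_p
\le\e\,(cp^d)^{1/p}\Bigl(\sup_{x\in D}\|Z_T(G_{x,h})\|_p+\frac{cR}p\Bigr)\le cR .
\]
\end{lemma}

We always use continuous versions. For $h\in\HT$ and $p=\theta L$ with $\theta\ge d$,
\eqref{band} gives $p\ge\log(1/V)$ and $p\to\infty$, so that $(cp^d)^{1/p}\to1$. By
Proposition \ref{prop:int} and \eqref{heat} we may take $R=c\sqrt{pTV}$. Hence
\begin{equation}\label{unif}
\Bigl\|\sup_{x\in D}|Z_T(G_{x,h})|\Bigr\|_p
\le\bigl(2\e\sqrt{v\,m_h(G)}+o(1)\bigr)\sqrt{pTV},
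\end{equation}
where $m_h(G)=V^{-1}\sup_{x\in D}\mu(G_{x,h}^2)\le\|\rho\|_\infty\|G\|_{L^2}^2$.

\section{Drift estimation}\label{s4}

Let $k\colon\R\to\R$ be symmetric and Lipschitz with support $[-\frac12,\frac12]$.
Assume $\int k=1$ and $\int t^nk(t)\dd t=0$ for $1\le n\le\mathsf k$. Put
$K(x)=\prod_ik(x_i)$ and $K_h(x)=\prod_ih_i^{-1}k(x_i/h_i)$.

\begin{definition}
Let $\beta\in(0,\infty)^d$, $\ell_i=\lceil\beta_i\rceil-1$ and
$\bar\beta=d/\sum_i\beta_i^{-1}$. A function $u$ is \emph{$\beta$-H\"older near $D$} if
there are an open set $U\supset\overline D$ and constants $\mathcal L_i$ with the
following property. For each $i$, the derivatives $\partial_i^nu$, $1\le n\le\ell_i$,
exist on $U$ and are bounded by $\mathcal L_i$, and
\[
|\partial_i^{\ell_i}u(x+t\mathsf e_i)-\partial_i^{\ell_i}u(x)|
\le\mathcal L_i|t|^{\beta_i-\ell_i}
\]
along all segments in $U$.
\end{definition}

This is how we read the class $\mathcal H_D(\beta,\mathcal L)$ of \cite{Dex}. Its
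definition allows all shifts $t\in\R$, and the bias at points close to $\partial D$
involves values outside $D$. Our smoothness hypothesis and target rate are
\begin{itemize}
\item[$(\mathscr S)$] $b^j\rho$ and $\rho$ are $\beta$-H\"older near $D$, with
$\max_i\ell_i\le\mathsf k$ and $\bar\beta>d/2$;
\end{itemize}
\[
\Psi_T=(\log T/T)^{\bar\beta/(2\bar\beta+d)} .
\]
We estimate $f\rho$ by
\[
F_h(x)=\frac1T\int_0^TK_h(x-X_{s-})\dd Y_s,\qquad\text{with bias}\quad
\cB(h;D)=\|K_h*(f\rho)-f\rho\|_D .
\]
In cases (a) and (b) these are the estimators $\bar b^{(j)}_{h,T}$ and
$\bar b^{(j),\delta}_{h,T}$ of \cite{Dex}. In case (c), $F_h$ is the kernel density
estimator, which we denote by $\hat\rho_h$.

\begin{theorem}\label{thm:fixed}
Fix $\theta>0$. In each of the cases {\rm(a)--(c)} there is a constant $c$ such that,
for all large $T$, all $h\in\HT$ and all $p\in[1,\theta L(h)]$,
\[
\E\bigl[\|F_h-f\rho\|_D^p\bigr]^{1/p}\le\cB(h;D)+c\,w_T(h).
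\]
\end{theorem}

Dividing by a density estimator gives Corollary 4.3 of \cite{Dex}, with the same tuning
parameters.

\begin{corollary}\label{cor:nw}
Assume $(\mathscr S)$ and $\bar\beta>2\wedge d$. Let $h_i\asymp\Psi_T^{1/\beta_i}$ and
$r=\Phi_T\exp(\sqrt{\log T})$, where
\[
\Phi_T=\begin{cases}T^{-1/2}\log T,&d\le2,\\
(\log T/T)^{\bar\beta/(2\bar\beta+d-2)},&d\ge3,\end{cases}
\qquad\text{and let}\quad
h_i^\rho\asymp\begin{cases}T^{-1/2}\log^2T,&d=1,\\
(T^{-1}\log^4T)^{\bar\beta/(4\beta_i)},&d=2,\\
\Phi_T^{1/\beta_i},&d\ge3.\end{cases}
\]
In cases {\rm(a)} and {\rm(b)}, the estimator $\hat b=F_h/(|\hat\rho_{h^\rho}|+r)$
satisfies $\E\|(\hat b-b^j)\rho\|_D=O(\Psi_T)$.
\end{corollary}

\begin{remark}
In case (b), \cite{Dex} also requires the singular values of $\gamma$ to be bounded
away from zero. This is not needed here.
\end{remark}

\section{Adaptive estimation}\label{s5}

Fix $\iota>1$. Let $\mathscr H_T$ consist of those $h\in\HT$ whose entries are negative
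integer powers of $\iota$ and are smaller than $1/\log(1+T)$. Given thresholds
$A(h)\ge0$, define
\[
F_{h,\eta}(x)=\frac1T\int_0^T(K_h*K_\eta)(x-X_{s-})\dd Y_s,\qquad
\Upsilon(h)=\max_{\eta\in\mathscr H_T}\bigl(\|F_{h,\eta}-F_\eta\|_D-A(\eta)\bigr)_+ .
\]
Let $\hat h$ minimise $\Upsilon+A$ over $\mathscr H_T$. This is the selection rule of
\cite{Dex}. We allow either of two kinds of threshold.
\begin{itemize}
\item[(T1)] $A$ is deterministic and $\lambda w_T\le A\le\lambda'w_T$, for constants
$\lambda'\ge\lambda>\lambda_*$, where
\[
\lambda_*=2\e^2\|K\|_{L^2}\sqrt{dv\|\rho\|_\infty}.
\]
\item[(T2)] $A(h)=\bigl(2\e^2\sqrt{dv(\hat m_h+1)}+1\bigr)w_T(h)$, where
$\hat m_h=\sup_{x\in D}\frac VT\int_0^TK_h(x-X_s)^2\dd s$.
\end{itemize}
Choice (T2) requires no information on $b$, $\rho$, $c_0$ or the mixing rate. Like the
thresholds of \cite{Dex}, it uses the size of the noise, here through $v$ alone.

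\begin{proposition}\label{prop:oracle}
Let $D'\supset\overline D$ be bounded and open, and assume {\rm(T1)} or {\rm(T2)}. In
each of the cases {\rm(a)--(c)}, for all large $T$,
\[
\E\|F_{\hat h}-f\rho\|_D\le c\min_{h\in\mathscr H_T}\bigl(\cB(h;D')+w_T(h)\bigr).
\]
\end{proposition}

The set $D'$ may be arbitrarily close to $D$. It appears because the bias is convolved
with $K_\eta$, as it is in the proof of \cite[Proposition 5.1]{Dex}.

\begin{theorem}\label{thm:adap}
Assume $(\mathscr S)$, {\rm(T1)} or {\rm(T2)}, and $\rho\ge\rho_{\min}>0$ on $D$. Let
$\hat\rho$ be the estimator selected in case {\rm(c)}, or any other estimator with
$\E\|\hat\rho-\rho\|_D=O(\Psi_T)$. Then, in cases {\rm(a)} and {\rm(b)},
\[
\E\Bigl\|\frac{F_{\hat h}}{\hat\rho\vee\rho_{\min}}-b^j\Bigr\|_D
=O\Bigl(\Bigl(\frac{\log T}T\Bigr)^{\bar\beta/(2\bar\beta+d)}\Bigr).
\]
\end{theorem}

In \cite{Dex} the existence of a suitable $\hat\rho$ is a hypothesis; here it is part
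of the result. The additional condition $\bar\beta>2\wedge d$ is also not needed.

\begin{remark}[The thresholds printed in \cite{Dex}]\label{rem:thr}
The thresholds $A_{T,1}(h,d)$ and $A_{T,2}(h,d,\alpha)$ of \cite{Dex} are bounded
multiples of $w_T(h)$. They contain an unspecified universal constant $C_1$ and do not
involve $\rho$. Even without the terms containing $C_1$, the multiple is at least
\[
2\e\,\tilde c_2\sqrt d\,\|K\|_\infty\bigl(3+4\|a_{jj}\|_\infty^{1/2}+3s\bigr).
\]
Here, in the notation of \cite{Dex}, $\tilde c_2\ge2.9>\e$, and $s$ is $c_1$ or
$\mathcal E_\alpha$. Both of these satisfy $2s\ge\|\gamma\|_\infty^2\nu_2$. Since
$3+3s\ge6\sqrt s$, the bracket is at least $4\sqrt v$. Also
$\|K\|_\infty\ge\|K\|_{L^2}$. So the multiple exceeds
$4\lambda_*\|\rho\|_\infty^{-1/2}$.

Thus the printed thresholds satisfy (T1) whenever $\|\rho\|_\infty\le16$, for every
value of $C_1$. For arbitrary $\rho$ they satisfy (T1) after multiplication by
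$1\vee\frac14\|\rho\|_\infty^{1/2}$, or if $C_1$ is allowed to be large depending on the
model.

We make no claim for the unmodified thresholds when $\|\rho\|_\infty>16$, and the
argument in \cite{Dex} does not cover that case either. The estimates in its proof of
Theorem 4.2 carry a factor $\|\rho\|_\infty^{1/2}$, which the proof of its Lemma D.1
replaces by $2$. That step requires $\|\rho\|_\infty\le4$. The factor is to be expected,
since the variance of $F_h(x)$ scales with $\rho(x)$, and rules of this type are known
to fail below a minimal penalty \cite{LM}. Choice (T2) avoids the issue for every
$\rho$.
\end{remark}

\section{Conclusion}\label{s6}

The fixed-bandwidth and adaptive rates of \cite{Dex} follow from one moment bound for
occupation times and one exponential supermartingale. The truncated and untruncated
estimators differ only in two elementary integrals against $\nu$. We have not reproved
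the entropy bounds for general function classes in \cite[Section 3]{Dex}, because the
statistical theorems do not require them.

\appendix
\section{Auxiliary results}

Apart from It\^o's formula, we quote three classical theorems.
\begin{itemize}
\item \emph{Burkholder's inequality} \cite{Bur}. Martingale differences $d_k$ satisfy,
for $p\ge2$,
\[
\Bigl\|\sum_{k<n}d_k\Bigr\|_p\le(p-1)\Bigl\|\Bigl(\sum_{k<n}d_k^2\Bigr)^{1/2}\Bigr\|_p
\le p\sqrt n\max_k\|d_k\|_p .
\]
\item \emph{Kolmogorov's criterion} \cite[Theorem I.2.1]{RY}. A random field on a
$d$-dimensional box that is Lipschitz as a map into $L^p(\P)$, with $p>d$, has a
continuous version.
\item \emph{The stochastic Fubini theorem} \cite[Theorem IV.64]{Pro}. For a bounded,
jointly measurable family of predictable integrands, integration against a
semimartingale commutes with integration of the parameter against a finite measure.
\end{itemize}

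\begin{lemma}\label{lem:exp}
Let $M$ and $Q\ge0$ be random variables and let $\Lambda>0$. Suppose that
$\E\exp(\lambda M-\lambda^2Q)\le1$ whenever $|\lambda|\le1/\Lambda$. Then
$\|M\|_p\le2\sqrt{p\|Q\|_p}+p\Lambda$ for $p\ge2$.
\end{lemma}

\begin{proof}
For $0<\lambda\le1/\Lambda$, the variable $\xi=(\lambda|M|-\lambda^2Q)_+$ satisfies
$\P(\xi>t)\le2\e^{-t}$. Hence $\E\xi^p\le2\Gamma(p+1)\le p^p$, and so
$\|M\|_p\le\lambda\|Q\|_p+p/\lambda$. Take $1/\lambda=\Lambda+\sqrt{\|Q\|_p/p}$.
\end{proof}

\begin{lemma}[Kolmogorov]\label{lem:kol}
Let $p\ge2d$, and let $\Xi$ be a continuous random field on $[0,1)^d$ with
$\|\Xi(s)-\Xi(t)\|_p\le|s-t|_\infty$. Then $\|\sup_t|\Xi(t)-\Xi(0)|\|_p\le3$.
\end{lemma}

\begin{proof}
Round $t$ down to $t_n\in2^{-n}\mathbb Z^d$, so that $t_0=0$. The pair $(t_{n-1},t_n)$
takes $2^{nd}$ values, and $|t_n-t_{n-1}|_\infty\le2^{-n}$. Therefore
$\|\max_t|\Xi(t_n)-\Xi(t_{n-1})|\|_p\le2^{nd/p-n}\le2^{-n/2}$. Sum over $n\ge1$.
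\end{proof}

\section{Proofs for Section \ref{s3}}

\begin{proof}[Proof of Proposition \ref{prop:occ}]
Let $(\cF_t)$ be the natural filtration of $X$, and let $n=\lfloor T\rfloor-1$. Put
\[
U_k=\int_{k+1}^{k+2}g(X_s)\dd s,\qquad\phi=\int_1^2P_tg\dd t,\qquad
\bar\phi=\phi-\mu(\phi).
\]
Then $\E[U_k\mid\cF_k]=\phi(X_k)$ and $\mu(\phi)=\mu(g)$. By \eqref{heat},
$\|\phi\|_\infty\le2c_0V$. Up to an error of at most $4$ from the two end intervals,
$H_T(g)$ equals
\begin{equation}\label{split}
\sum_{k=0}^{n-1}\bigl(U_k-\phi(X_k)\bigr)+\sum_{k=0}^{n-1}\bar\phi(X_k).
\end{equation}

\emph{The first sum.} Let $\tau=V^{2/\bar d}$. For $t\ge\tau$ we have
$Vt^{-\bar d/2}\le\tau/t$. So \eqref{heat} gives
\[
\int_0^1\|P_tg\|_\infty\dd t\le\tau+2c_0\tau\log(1/\tau)\le cp\tau .
\]
By the Markov property and \eqref{heat},
\[
\E[U_k^2\mid\cF_k]=2\int_1^2\!\!\int_0^{2-s}P_s(gP_tg)(X_k)\dd t\dd s
\le cpV^{1+2/\bar d}=:q .
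\]
The variable $d_k=U_k-\phi(X_k)$ is $\cF_{k+2}$-measurable, is bounded by $2$, and is
centred given $\cF_k$. Since $\e^y\le1+y+y^2$ for $|y|\le1$, we get
$\E[\e^{\lambda d_k}\mid\cF_k]\le\e^{\lambda^2q}$ for $|\lambda|\le\frac12$. By
successive conditioning, Lemma \ref{lem:exp} applies with $Q=Tq$ and $\Lambda=2$ to the
sum over even $k$, and likewise to the sum over odd $k$. The first sum in \eqref{split}
therefore has $L^p$-norm at most $4\sqrt{pTq}+4p\le c\Theta$.

\emph{The second sum.} We have $\|P_m\bar\phi\|_\infty\le cV$, and $(\mathscr A3)$ gives
$\|P_m\bar\phi\|_{L^1(\mu)}\le cV\e^{-\kappa m}$. Hence
$\|P_m\bar\phi\|_{L^p(\mu)}\le cV\e^{-\kappa m/p}$. The series
$u=\sum_{m\ge0}P_m\bar\phi$ thus converges in $L^p(\mu)$, with
$\|u\|_{L^p(\mu)}\le cpV$ and $u-P_1u=\bar\phi$. Consequently
\[
\sum_{k=0}^{n-1}\bar\phi(X_k)
=u(X_0)-u(X_n)+\sum_{k=0}^{n-1}\bigl(u(X_{k+1})-P_1u(X_k)\bigr).
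\]
The last sum is a martingale. By stationarity and Burkholder's inequality, the right
side has $L^p$-norm at most $cp^2\sqrt T\,V\le c\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:int}]
By \eqref{band}, Proposition \ref{prop:occ} applies for large $T$, and
\begin{equation}\label{small}
\Theta=o(1)\sqrt{TV},\qquad pT^{1/4}=o(1)\sqrt{pTV}.
\end{equation}
This settles case (c). For the other two cases let $\gamma^j$ be the $j$-th row of
$\gamma$, put $\delta=\infty$ in case (a), and define
\[
J(x,z)=\gamma^j(x)z\,\one\{|\gamma(x)z|\le\delta\},\qquad
\varepsilon(x)=\int\gamma^j(x)z\,\one\{|\gamma(x)z|>\delta\}\,\nu(\mathrm dz).
\]
Compensating the deleted jumps gives
$\mathrm dY_s=(b^j-\varepsilon)(X_s)\dd s+\mathrm dM_s$, where
\[
M_t=\int_0^t\sigma^j(X_s)\dd W_s
+\int_0^t\!\!\int J(X_{s-},z)\,\widetilde N(\mathrm ds,\mathrm dz).
\]
Hence
\begin{equation}\label{dec}
Z_T(g)=\int_0^Tg(X_{s-})\dd M_s+H_T\bigl(g(b^j-\varepsilon)\bigr)-T\mu(g\varepsilon).
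\end{equation}
In case (a), $\varepsilon=0$. In case (b),
$|\varepsilon|\le\delta^{-2}\|\gamma\|_\infty^3\int|z|^3\nu(\mathrm dz)\le cT^{-1/2}$.
As $b$ is bounded on $\widetilde D$, the last two terms of \eqref{dec} have $L^p$-norm
at most $c\Theta+c\sqrt T\,V=o(1)\sqrt{TV}$.

It remains to bound the martingale. Let $\Lambda=2\alpha T^{1/4}$. For large $T$ and all
$x$,
\[
\int J(x,z)^2\e^{|J(x,z)|/\Lambda}\,\nu(\mathrm dz)\le2\|\gamma\|_\infty^2\nu_2 .
\]
In case (a) this follows from $|J|\le\|\gamma\|_\infty|z|$ and dominated convergence. In
case (b) it holds because, in addition, $|J|\le\Lambda/2$. Fix
$|\lambda|\le1/\Lambda$. By It\^o's formula (see \cite[Section 5.2]{App}), the process
$\exp\bigl(\lambda\int_0^tg(X_{s-})\dd M_s-\int_0^t\chi(X_s)\dd s\bigr)$ is a positive
local martingale, where
\[
\chi=\tfrac12\lambda^2g^2a_{jj}
+\int\bigl(\e^{\lambda gJ(\cdot,z)}-1-\lambda gJ(\cdot,z)\bigr)\nu(\mathrm dz)
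\le\lambda^2vg^2 .
\]
The inequality uses $\e^y-1-y\le\frac12y^2\e^{|y|}$. A positive local martingale is a
supermartingale, so Lemma \ref{lem:exp} applies with $Q=v\int_0^Tg(X_s)^2\dd s$. Since
$g^2\in\cG_V$, Proposition \ref{prop:occ} gives $\|Q\|_p\le vT\mu(g^2)+c\Theta$. Thus
\[
\Bigl\|\int_0^Tg(X_{s-})\dd M_s\Bigr\|_p
\le2\sqrt{pvT\mu(g^2)}+c\sqrt{p\Theta}+p\Lambda .
\]
The last two terms are $o(1)\sqrt{pTV}$ by \eqref{small}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Let $x,x'$ lie within $\ell^\infty$-distance $1$ of $D$. The function
$G_{x,h}-G_{x',h}$ vanishes outside two boxes of volume $V$ in $\widetilde D$, and it is
bounded by $c\max_i|x_i-x_i'|/h_i$. By linearity of $Z_T$,
\[
\|Z_T(G_{x,h})-Z_T(G_{x',h})\|_p\le cR\max_i|x_i-x_i'|/h_i .
\]
Kolmogorov's criterion provides a continuous version. Cover $D$ by $n\le cp^d/V$
half-open boxes $B$ with sides $h_i/p$, each containing a point $x_B\in D$. Lemma
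\ref{lem:kol}, rescaled to $B$, gives
\[
\Bigl\|\sup_{x\in B}|Z_T(G_{x,h})|\Bigr\|_p\le\|Z_T(G_{x_B,h})\|_p+cR/p .
\]
Summing $p$-th powers over the boxes costs a factor $n^{1/p}\le\e(cp^d)^{1/p}$. The
final bound follows since this factor is bounded and $\|Z_T(G_{x,h})\|_p\le cR$.
\end{proof}

\section{Proofs for Section \ref{s4}}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We may assume $\theta\ge d$. By monotonicity of $L^p$-norms we may also assume
$p=\theta L$. The stochastic error is
\[
S_h(x):=F_h(x)-K_h*(f\rho)(x)=\frac{Z_T(K_{x,h})}{TV}.
\]
So \eqref{unif} gives
\begin{equation}\label{stoch}
\bigl\|\,\|S_h\|_D\bigr\|_p\le\bigl(2\e\sqrt{\theta v\,m_h(K)}+o(1)\bigr)w_T(h)
\le c\,w_T(h).
\end{equation}
Adding the bias completes the proof.
\end{proof}

We next record the standard bias bound. Assume $(\mathscr S)$, and choose a bounded open
set $D'$ with $\overline D\subset D'$ and $\overline{D'}\subset U$. For $u=f\rho$ and
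$x\in D'$, write $u(x+(h_iy_i)_i)-u(x)$ as a telescoping sum of $d$ increments, one in
each coordinate. Expand the $i$-th increment in $y_i$ to order $\ell_i$, and integrate
against $K(y)\dd y$. The polynomial terms vanish, so
\begin{equation}\label{bias}
\cB(h;D')\le c\sum_ih_i^{\beta_i}\qquad\text{for all small }h .
\end{equation}
If $h_i\asymp\Psi_T^{1/\beta_i}$, then $L\asymp\log T$ and
$V\asymp(\log T/T)^{d/(2\bar\beta+d)}$. The exponent is below $\frac12$ because
$\bar\beta>d/2$. Hence, for large $T$,
\begin{equation}\label{opt}
h\in\HT\qquad\text{and}\qquad\cB(h;D')+w_T(h)\le c\Psi_T .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:nw}]
Write $\hat\rho=\hat\rho_{h^\rho}$, $\Delta=\|\hat\rho-\rho\|_D$ and $V=V(h^\rho)$. For
large $T$ we have $V\ge1/T$. So Proposition \ref{prop:occ} and Lemma \ref{lem:max} apply
in case (c) with $p=\log T$. Together with \eqref{bias} they give
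\[
\|\Delta\|_2\le c\sum_i(h_i^\rho)^{\beta_i}
+c\bigl(T^{-1/2}V^{1/\bar d-1/2}+(TV)^{-1}\bigr)\log^2T\le c\Phi_T\log^2T .
\]
For $d\le2$ the last step uses $V\ge cT^{-1/2}$ and $\bar\beta>d$. For $d\ge3$ it uses
$V\asymp\Phi_T^{d/\bar\beta}$, $T^{-1}\le\Phi_T^{(2\bar\beta+d-2)/\bar\beta}$ and
$\bar\beta>2$. Thus $\|\Delta\|_2\le r\le\Psi_T$ for large $T$. Now
\[
(\hat b-b^j)\rho
=\frac{\rho}{|\hat\rho|+r}\Bigl(F_h-b^j\rho+b^j(\rho-|\hat\rho|-r)\Bigr),
\]
and the first factor is at most $1+\Delta/r$ on $D$. The Cauchy--Schwarz inequality,
Theorem \ref{thm:fixed} and \eqref{opt} yield
\[
\E\|(\hat b-b^j)\rho\|_D\le2\bigl(c\Psi_T+2r\|b^j\|_D\bigr)=O(\Psi_T).\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{s5}}

\begin{proof}[Proof of Proposition \ref{prop:oracle}]
Let $\zeta=\max_{\eta\in\mathscr H_T}(\|S_\eta\|_D-A(\eta))_+$. By the stochastic Fubini
theorem and continuity, $F_{\eta,h}=F_{h,\eta}=K_\eta*F_h$. Hence
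$F_{h,\eta}-F_\eta=K_\eta*(F_h-f\rho)-S_\eta$. For large $T$ this gives
\[
\Upsilon(h)\le\|K\|_{L^1}\|F_h-f\rho\|_{D'}+\zeta .
\]
Comparing $F_{\hat h}$ and $F_h$ with $F_{h,\hat h}$, and using the minimality of
$\hat h$, we get
\[
\|F_{\hat h}-F_h\|_D\le\Upsilon(h)+A(\hat h)+\Upsilon(\hat h)+A(h)
\le2\Upsilon(h)+2A(h).
\]
So for every $h\in\mathscr H_T$,
\begin{equation}\label{gl}
\|F_{\hat h}-f\rho\|_D\le(1+2\|K\|_{L^1})\|F_h-f\rho\|_{D'}+2A(h)+2\zeta .
\end{equation}
Theorem \ref{thm:fixed}, applied on $D'$, bounds the mean of the first term. Since
$w_T(h)\ge T^{-1/2}$, it remains to show that $\E A(h)\le cw_T(h)$ and
$\E\zeta\le cT^{-1/2}$.

Fix $h\in\mathscr H_T$ and take $p=dL$, so that $\e^{-p}\le V$. Put $m_h=m_h(K)$ and
\[
A_0=\bigl(2\e^2\sqrt{dv\,m_h}+\epsilon\bigr)w_T(h),
\]
where $\epsilon=\lambda-\lambda_*$ under (T1) and $\epsilon=1$ under (T2). By
\eqref{stoch}, $\|S_h\|_D$ has $L^p$-norm at most $A_0/\e$ for large $T$. Therefore
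\[
\E(\|S_h\|_D-A_0)_+\le A_0^{1-p}\,\E\|S_h\|_D^p\le A_0\e^{-p}.
\]
Under (T1) we have $A_0\le A(h)\le cw_T(h)$. Under (T2), \eqref{unif} in case (c) with
$G=K^2$ gives $\|\hat m_h-m_h\|_p\le c\sqrt{p/(TV)}\le1/\e$ for large $T$. It follows
that $\E A(h)\le cw_T(h)$ and, by Markov's inequality, that
\[
\P(A(h)<A_0)\le\P(|\hat m_h-m_h|>1)\le\e^{-p}.
\]
For either kind of threshold, then,
\[
\E(\|S_h\|_D-A(h))_+\le2A_0\e^{-p}\le c\sqrt{VL/T}\le cT^{-1/2}V^{1/4},
\]
where the last step uses $L\le\log(d/V)$. Finally,
$\sum_{h\in\mathscr H_T}V(h)^{1/4}\le(\sum_{n\ge1}\iota^{-n/4})^d<\infty$. Hence
$\E\zeta\le cT^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adap}]
Round each $\Psi_T^{1/\beta_i}$ down to a power of $\iota$. By \eqref{opt}, the resulting
bandwidth lies in $\mathscr H_T$ for large $T$, and Proposition \ref{prop:oracle} gives
$\E\|F_{\hat h}-f\rho\|_D=O(\Psi_T)$ in all three cases. Case (c) provides the required
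$\hat\rho$. In cases (a) and (b), the bound $\rho\ge\rho_{\min}$ implies that on $D$
\[
\Bigl|\frac{F_{\hat h}}{\hat\rho\vee\rho_{\min}}-b^j\Bigr|
\le\frac{|F_{\hat h}-b^j\rho|+\|b^j\|_D\,|\hat\rho-\rho|}{\rho_{\min}} .
\]
Take the supremum over $D$ and then the expectation.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} C.~Aeckerle-Willems and C.~Strauch. Sup-norm adaptive drift estimation for
multivariate nonreversible diffusions. \emph{Ann. Statist.} 50 (2022), 3484--3509.
\bibitem{App} D.~Applebaum. \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed.
Cambridge University Press, 2009.
\bibitem{Bur} D.~L. Burkholder. Sharp inequalities for martingales and stochastic
integrals. \emph{Ast\'erisque} 157--158 (1988), 75--94.
\bibitem{DR} A.~Dalalyan and M.~Rei\ss. Asymptotic statistical equivalence for ergodic
diffusions: the multidimensional case. \emph{Probab. Theory Related Fields} 137 (2007),
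25--47.
\bibitem{Dex} N.~Dexheimer. Adaptive nonparametric drift estimation for multivariate
jump diffusions under sup-norm risk. arXiv:2309.17306 (2023). All references are to the
arXiv text.
\bibitem{DS} N.~Dexheimer and C.~Strauch. Estimating the characteristics of stochastic
damping Hamiltonian systems from continuous observations. \emph{Stochastic Process.
Appl.} 153 (2022), 321--362.
\bibitem{DST} N.~Dexheimer, C.~Strauch and L.~Trottner. Adaptive invariant density
estimation for continuous-time mixing Markov processes under sup-norm risk. \emph{Ann.
Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), 2029--2064.
\bibitem{Dir} S.~Dirksen. Tail bounds via generic chaining. \emph{Electron. J. Probab.}
20 (2015), no.~53.
\bibitem{DMNSS} A.~Durmus, E.~Moulines, A.~Naumov, S.~Samsonov and M.~Sheshukova.
Rosenthal-type inequalities for linear statistics of Markov chains. arXiv:2303.05838
(2023).
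\bibitem{Fre} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}
3 (1975), 100--118.
\bibitem{GL} A.~Goldenshluger and O.~Lepski. Bandwidth selection in kernel density
estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39
(2011), 1608--1632.
\bibitem{Gor} M.~I. Gordin. The central limit theorem for stationary processes.
\emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.
\bibitem{LM} C.~Lacour and P.~Massart. Minimal penalty for Goldenshluger--Lepski method.
\emph{Stochastic Process. Appl.} 126 (2016), 3774--3789.
\bibitem{Lep} O.~Lepski. Multivariate density estimation under sup-norm loss: oracle
approach, adaptation and independence structure. \emph{Ann. Statist.} 41 (2013),
1005--1034.
\bibitem{NO} T.~Noguchi and T.~Ogihara. Drift estimation for a multi-dimensional
L\'evy-driven stochastic differential equation using deep neural networks.
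arXiv:2610.09813 (2026).
\bibitem{Pro} P.~Protter. \emph{Stochastic Integration and Differential Equations}, 2nd
ed. Springer, 2004.
\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd
ed. Springer, 1999.
\bibitem{Sch} E.~Schmisser. Non-parametric adaptive estimation of the drift for a jump
diffusion process. \emph{Stochastic Process. Appl.} 124 (2014), 883--914.
\bibitem{Str} C.~Strauch. Sharp adaptive drift estimation for ergodic diffusions: the
multivariate case. \emph{Stochastic Process. Appl.} 125 (2015), 2562--2602.
\end{thebibliography}
\end{document}
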